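\documentclass[final,3p,11pt,authoryear,fleqn]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{cl}{Corollary}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\q}{\mathbf{q}}

\begin{document}

\begin{frontmatter}

\title{Multilateral Index Number Systems as Balanced Flows:\\
A Short Proof of Existence and Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many purchasing power parities are defined implicitly, through equations that tie them to international average prices. Hajargasht and Rao showed that, for one linear and one nonlinear class of such equations, there is a positive solution that is unique up to scale exactly when the quantity matrix is connected. Their proof uses the Perron-Frobenius theorem for the first class and the DAD theorem on matrix scaling for the second. We observe that in both classes the equations say that a flow between commodities and countries is balanced, and we prove the whole result by one short argument. The only theorem taken for granted is that a continuous function on a nonempty compact set has a maximum. The Geary-Khamis, IDB and Rao indexes are special cases, and the same two lemmas also prove the DAD theorem.
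\end{abstract}

\begin{keyword}
purchasing power parities, Geary-Khamis system, connected graphs, network flows, matrix scaling\\
\textit{JEL classification:} C43, C62, E31
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

\noindent Comparisons of real income across countries rest on purchasing power parities (PPPs). Several established methods compute the parities jointly with a list of international prices: a parity compares the prices of one country with the international prices, and an international price averages national prices after conversion at the parities. The Geary-Khamis (GK) method \citep{geary,khamis}, the Ikl\'e-Dikhanov-Balk (IDB) method \citep{ikle,balk} and the method of \citet{rao90} are all of this kind. Since the definition is circular, one has to show that it can be satisfied and that it fixes the ratios of the parities.

This was done for GK by \citet{rao71} and \citet{khamis}, and for IDB by \citet{balk} and \citet{diewert}. \citet{hr}, hereafter HR, treat two general classes of systems, one linear (their Theorem~1) and one nonlinear (their Theorem~5). Their main result is that, in either class, a positive solution exists and is unique up to scale if and only if the quantity matrix is connected. They reduce the linear class to Perron-Frobenius theory and the nonlinear class to the DAD theorem \citep{ms}, both of which they quote.

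The shortest self-contained route we know of in the literature also treats the classes separately. The linear class amounts to finding the stationary distribution of a Markov chain, for which \citet{schinazi} gives a streamlined proof using linear algebra and the Bolzano-Weierstrass theorem. For the nonlinear class one introduces a potential function, shows that its minimum is attained despite the zero entries, differentiates, and obtains uniqueness from convexity; see \citet{mo} and the survey by \citet{idel}. The Rao system, which uses geometric means, is a limiting case and can be handled by least squares \citep{rao05}.

The proof given here is simpler in three respects. (i) One argument serves both classes and the Rao system, without any division into cases. (ii) It needs no eigenvalues, rank computations, derivatives, convexity, iterations or fixed point theorems. We maximize the sum of the unknowns over a closed subset of a box, so that attainment of the maximum is immediate. (iii) Existence and uniqueness are both settled by the same step, namely adding up the equations that belong to a set of commodities and countries.

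The underlying ideas have a history in other fields. Networks with monotone flows were studied by \citet{duffin}, \citet{bk} and \citet{rheinboldt}. Our Lemma~\ref{lm:unique} is the usual comparison argument for such networks, and \citet{bgh} use similar reasoning for demand systems. Solving inequalities of the kind in Lemma~\ref{lm:exist} by taking an extreme feasible point is Perron's method; \citet{tamir} gives a version for complementarity problems. Existence of market equilibrium under gross substitutability was proved without fixed points by \citet{kuga}, and \citet{ccgw} give a general existence theory for systems with substitutes. The closest model for Lemma~\ref{lm:exist} is the algorithm of \citet{dm} for linear exchange economies, in which prices start at one, only rise, and obey a bound exponential in the number of goods. What we add is the common flow form of the index number systems and a short proof for it in which a single maximization replaces any adjustment process.

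Section~\ref{sec:notation} sets up the graph and its flows, and Section~\ref{sec:systems} rewrites the index number systems in those terms. The theorem and its complete proof are in Section~\ref{sec:proof}. \ref{sec:dad}, on which nothing else depends, derives the DAD theorem (HR's Theorem~4) from the same lemmas.

\section{Notation and Basic Concepts}\label{sec:notation}

\noindent There are $N$ commodities, indexed by $i$, and $M$ countries, indexed by $j$. The data are prices $p_{ij}>0$ and quantities $q_{ij}\ge 0$. As in HR, the matrix $\q=(q_{ij})$ has no zero row and no zero column.

\subsection{Connectedness}
\noindent The matrix $\q$ is \emph{connected} if, however the countries are divided into two nonempty groups, some commodity is consumed in both groups.

Let $V$ be the disjoint union of the commodities and the countries, put $n=M+N$, and join $i$ to $j$ by an edge when $q_{ij}>0$. Then $\q$ is connected if and only if \emph{an edge leaves every nonempty proper subset $U$ of $V$}. Indeed, if a group of countries shares no commodity with the rest, no edge leaves the set formed by that group and the commodities it consumes. Conversely, if no edge leaves $U$, then $U$ and its complement both contain countries, because every commodity is consumed somewhere, and these two groups share no commodity.

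\subsection{Flow Systems}
\noindent Attach an unknown $x_u>0$ to each $u\in V$. On each edge let a real function $\varphi_{ij}(x_i,x_j)$ be given, called the flow from $i$ to $j$. We assume the following.
\begin{enumerate}
\item[(F.1)] Each $\varphi_{ij}$ is continuous, strictly increasing in its first argument and strictly decreasing in its second.
\item[(F.2)] The $\varphi_{ij}$ are homogeneous of a common degree $k$.
\item[(F.3)] Each $\varphi_{ij}$ vanishes at some pair of positive numbers.
\end{enumerate}
The flow in the opposite direction is $\varphi_{ji}(x_j,x_i)=-\varphi_{ij}(x_i,x_j)$, and it has the same three properties. The \emph{net outflow} at $u$ is
\[
E_u(\x)=\sum_{v\sim u}\varphi_{uv}(x_u,x_v),
\]
where $v\sim u$ means that $v$ is joined to $u$. A \emph{flow system} is the set of equations $E_u(\x)=0$ for $u\in V$. Equivalently, the matrix $(\varphi_{ij})$, filled with zeros where $q_{ij}=0$, must have zero row and column sums.

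When net outflows are added over a set $U\subseteq V$, the flows inside $U$ cancel in pairs:
\begin{equation}\label{eq:cut}
\sum_{u\in U}E_u(\x)=\sum_{u\in U,\ v\notin U,\ v\sim u}\varphi_{uv}(x_u,x_v).
\end{equation}
In particular, the sum over all of $V$ is zero.

\section{Multilateral Index Number Systems as Flow Systems}\label{sec:systems}

\noindent HR write their systems in terms of $f_j=f_j(PPP_j)$ and $g_i=g_i(P_i)$, where $PPP_j$ is the parity of country $j$, $P_i$ is the international price of commodity $i$, and the functions are arbitrary bijections of the positive reals. We may therefore take the positive numbers $f_j$ and $g_i$ as the unknowns. In this section $c_{ij}$, $d_{ij}$ and $e_{ij}$ are any non-negative numbers that are positive exactly when $q_{ij}$ is.

\subsection{GK and Related Linear Systems}
\noindent The system of HR's Theorem~1, under their assumption (T.1), is
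\begin{equation}\label{eq:lin}
f_j=\frac{\sum_i d_{ij}\,g_i}{\sum_i c_{ij}}\quad (j=1,\dots,M),
\qquad
g_i=\frac{\sum_j c_{ij}\,f_j}{\sum_j d_{ij}}\quad (i=1,\dots,N).
\end{equation}
Clearing denominators shows that this is the flow system with
\[
x_i=g_i,\qquad x_j=f_j,\qquad \varphi_{ij}=d_{ij}x_i-c_{ij}x_j .
\]
Conditions (F.1)--(F.3) hold with $k=1$.

\subsection{IDB and Related Nonlinear Systems}
\noindent The system of HR's Theorem~5 is
\begin{equation}\label{eq:nonlin}
f_j=\frac{\sum_i d_{ij}e_{ij}/g_i}{\sum_i d_{ij}}\quad (j=1,\dots,M),
\qquad
g_i=\frac{\sum_j d_{ij}e_{ij}/f_j}{\sum_j d_{ij}}\quad (i=1,\dots,N).
\end{equation}
Divide each equation by its left side and multiply by the sum in its denominator. The result is the flow system with
\[
x_i=1/g_i,\qquad x_j=f_j,\qquad \varphi_{ij}=d_{ij}\Big(e_{ij}\frac{x_i}{x_j}-1\Big).
\]
Conditions (F.1)--(F.3) hold with $k=0$.

\section{Existence and Uniqueness of Solutions}\label{sec:main}

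\subsection{An Existence Theorem for Flow Systems}\label{sec:proof}

\begin{thm}\label{thm:main}
Every flow system, and in particular each of the systems \eqref{eq:lin} and \eqref{eq:nonlin}, has a positive solution $\x$. The solution is unique up to a positive scalar factor if and only if $\q$ is connected.
\end{thm}

Two comments relate this statement to that of HR.
\begin{itemize}
\item It contains their Theorems~1 and~5 with no added hypothesis on the weights or on the pattern of zeros.
\item Multiplying $\x$ by $\gamma>0$ replaces $(\mathbf f,\mathbf g)$ by $(\gamma\mathbf f,\gamma\mathbf g)$ in \eqref{eq:lin} and by $(\gamma\mathbf f,\mathbf g/\gamma)$ in \eqref{eq:nonlin}. These are the rescalings under which the two systems are invariant.
\end{itemize}

The proof consists of one lemma for existence and one for uniqueness.

\begin{lm}\label{lm:exist}
Let $E_u$, $u\in V$, be continuous real functions of a positive vector $\x$, and let $K>1$. Suppose that
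\begin{enumerate}
\item[(a)] $\sum_{u\in V}E_u(\x)=0$ for all $\x$;
\item[(b)] raising $x_u$ does not raise $E_v$ for any $v\ne u$;
\item[(c)] $\sum_{u\in U}E_u(\x)\ge0$ whenever $U$ is a nonempty proper subset of $V$ and $x_u>Kx_v$ for all $u\in U$ and $v\notin U$.
\end{enumerate}
Then all the $E_u$ vanish at some positive $\x$.
\end{lm}

\begin{proof}
Consider the vectors $\x$ with
\begin{equation}\label{eq:box}
1\le x_u\le K^n \quad\text{and}\quad (x_u-1)\,E_u(\x)\le0\qquad\text{for all } u\in V.
\end{equation}
They form a compact set containing $(1,\dots,1)$. Choose one that maximizes $\sum_u x_u$. Then
\begin{equation}\label{eq:ends}
E_u(\x)>0\ \Rightarrow\ x_u=1,\qquad\qquad E_u(\x)<0\ \Rightarrow\ x_u=K^n.
\end{equation}
The first implication is contained in \eqref{eq:box}. If the second failed, a small increase of $x_u$ would keep $E_u$ negative and, by (b), raise no other $E_v$. It would therefore preserve \eqref{eq:box}, contrary to maximality.

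Suppose that the $E_u(\x)$ are not all zero. By (a) both signs occur, so by \eqref{eq:ends} the $n$ coordinates of $\x$, listed in increasing order, run from $1$ to $K^n$. One of the $n-1$ ratios of consecutive coordinates thus exceeds $K$. Let $U$ be the set of vertices above this gap. By \eqref{eq:ends}, $U$ contains every vertex with $E_u<0$ and none with $E_u>0$. Hence $\sum_{u\in U}E_u(\x)<0$, contradicting (c).
\end{proof}

\begin{lm}\label{lm:unique}
Let $\q$ be connected and let the flows satisfy (F.1). If two positive vectors $\x$ and $\y$ give the same net outflows and agree in one coordinate, then $\x=\y$.
\end{lm}

\begin{proof}
The set $U=\{u: x_u>y_u\}$ is not all of $V$. If it is nonempty, some edge leaves it. On every edge from $u\in U$ to $v\notin U$ we have $x_u>y_u$ and $x_v\le y_v$, so $\varphi_{uv}(x_u,x_v)>\varphi_{uv}(y_u,y_v)$. The right side of \eqref{eq:cut} is then larger at $\x$ than at $\y$, although the left sides are equal. So $U$ is empty, that is, $\x\le\y$. By symmetry $\y\le\x$.
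\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Existence.} The net outflows are continuous, and they satisfy (a) by \eqref{eq:cut} and (b) by (F.1). By (F.2) and (F.3), each $\varphi_{uv}$ vanishes along a ray $x_u=r_{uv}x_v$, and by (F.1) it is positive when $x_u>r_{uv}x_v$. Take $K$ larger than $1$ and all the $r_{uv}$. In the situation of (c), every term on the right of \eqref{eq:cut} is then positive. Thus Lemma~\ref{lm:exist} gives a solution $\x$.

\emph{Sufficiency of connectedness.} Let $\y$ be another positive solution. By (F.2) it remains a solution when rescaled to agree with $\x$ in one coordinate. By Lemma~\ref{lm:unique} it then equals $\x$.

\emph{Necessity of connectedness.} Suppose that no edge leaves a nonempty proper set $U$, and double the coordinates of $\x$ in $U$. Net outflows in $U$ are multiplied by $2^k$ and the others are unchanged. This gives a solution that is not proportional to $\x$.
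\end{proof}

\subsection{A Shortcut for Linear Systems}
\noindent A reader who needs only \eqref{eq:lin} can dispense with both lemmas. Let $\q$ be connected and allow $\x$ to be any real vector; identity \eqref{eq:cut} still holds. The $n$ homogeneous linear equations $E_u(\x)=0$ add up to zero, so they have a nonzero solution. For any solution, the set $U=\{u:x_u>0\}$ is empty or all of $V$: otherwise every edge leaving it would carry a positive flow, contradicting \eqref{eq:cut}. Applying this to $\x$ and $-\x$, we see that a nonzero solution is either positive throughout or negative throughout. So there is a positive solution $\x$. If $\y$ is any solution, choose $\gamma$ so that the solution $\y-\gamma\x$ has a zero coordinate; then $\y=\gamma\x$. Necessity follows by doubling, as above.\footnote{In this case \eqref{eq:cut} is the familiar balance of probability flux across a cut of a Markov chain \citep[Chapter~1]{kelly}, and we claim no novelty for the shortcut.}

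\subsection{Existence of the GK, Generalized GK, IDB, Rao and Generalized Mean Indexes}
\noindent Given constants $\beta_j>0$, the generalized GK system of \citet{cuthbert} is
\begin{equation}\label{eq:gk}
PPP_j=\frac{\sum_i p_{ij}q_{ij}}{\sum_i P_iq_{ij}},\qquad
P_i=\frac{\sum_j\beta_jq_{ij}\,p_{ij}/PPP_j}{\sum_j\beta_jq_{ij}},
\end{equation}
and GK is the case of equal $\beta_j$. With $w_{ij}=p_{ij}q_{ij}/\sum_l p_{lj}q_{lj}$ and $w^*_{ij}=w_{ij}/\sum_m w_{im}$, HR's expenditure share system of order $\rho$ is
\begin{equation}\label{eq:rho}
PPP_j=\Big\{\sum_i w_{ij}\Big(\frac{p_{ij}}{P_i}\Big)^{\rho}\Big\}^{1/\rho},\qquad
P_i=\Big\{\sum_j w^*_{ij}\Big(\frac{p_{ij}}{PPP_j}\Big)^{\rho}\Big\}^{1/\rho},
\end{equation}
where weighted geometric means are understood at $\rho=0$. The values $\rho=-1$, $0$ and $1$ give the IDB, Rao and arithmetic indexes.

\begin{cl}
System \eqref{eq:gk}, and system \eqref{eq:rho} for every real $\rho$, have positive solutions. These are unique up to the change $(\mathbf{PPP},\mathbf P)\mapsto(\gamma\mathbf{PPP},\mathbf P/\gamma)$ if and only if $\q$ is connected.
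\end{cl}

\begin{proof}
Put $x_i=P_i$, $x_j=1/PPP_j$ and $z_{ij}=x_i/(p_{ij}x_j)$. System \eqref{eq:gk} is the flow system with $\varphi_{ij}=\beta_jq_{ij}(x_i-p_{ij}x_j)$. System \eqref{eq:rho} is the flow system with $\varphi_{ij}=w_{ij}(1-z_{ij}^{-\rho})/\rho$ if $\rho\neq0$, and with $\varphi_{ij}=w_{ij}\log z_{ij}$ if $\rho=0$. In each case the flows satisfy (F.1) and (F.2) and vanish at $z_{ij}=1$, so Theorem~\ref{thm:main} applies.
\end{proof}

\section{Conclusion}
\noindent The linear and nonlinear connectedness theorems of HR are one statement about balanced flows, and its proof needs only the cancellation identity \eqref{eq:cut} and one maximization. The argument also separates the roles of the hypotheses. A solution exists because the same flows appear in the equations for parities and in those for international prices, and because they run from high values to low ones across any wide gap. Connectedness enters only in uniqueness. HR's Theorem~2, on functional forms, and Theorem~3, on weights that depend on international prices, concern different questions and are not treated here.

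\appendix
\section{The DAD Theorem from the Same Lemmas}\label{sec:dad}

\noindent HR's Theorem~4 is a form of the classical DAD theorem \citep{brualdi,ms}. It concerns the system
\begin{equation}\label{eq:dad}
f_j=\sum_i\frac{a_{ij}c_i}{g_i}\quad(j=1,\dots,M),\qquad
g_i=\sum_j\frac{a_{ij}d_j}{f_j}\quad(i=1,\dots,N),
\end{equation}
where $\mathbf A=(a_{ij})$ is non-negative and $c_i,d_j>0$. For a set $I$ of commodities and a set $J$ of countries, write
\[
c(I)=\sum_{i\in I}c_i,\qquad d(J)=\sum_{j\in J}d_j,\qquad
b(I,J)=\sum_{i\in I,\ j\in J}a_{ij}c_id_j .
\]
Thus $b(I,J)=0$ exactly when $\mathbf A$ vanishes on $I\times J$. The data are \emph{compatible} if, whenever $b(I,J^c)=0$, we have $c(I)\le d(J)$, with strict inequality if and only if $b(I^c,J)>0$. This is HR's condition with the names $I$ and $I^c$ exchanged.

\begin{thm}
System \eqref{eq:dad} has a positive solution if and only if the data are compatible. In that case the solution is unique up to $(\mathbf f,\mathbf g)\mapsto(\gamma\mathbf f,\mathbf g/\gamma)$ if and only if $\mathbf A$ is connected.
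\end{thm}

\begin{proof}
Use the graph of $\mathbf A$ in place of that of $\q$. Put $x_i=1/g_i$, $x_j=f_j$ and $\varphi_{ij}=a_{ij}c_id_j\,x_i/x_j$. On the edges these flows satisfy (F.1), and (F.2) with $k=0$. System \eqref{eq:dad} says that the functions $\widetilde E_i=E_i-c_i$ and $\widetilde E_j=E_j+d_j$ all vanish. For $U=I\cup J$, identity \eqref{eq:cut} gives
\begin{equation}\label{eq:dadcut}
\sum_{u\in U}\widetilde E_u(\x)=\sum_{I\times J^c}\varphi_{ij}-\sum_{I^c\times J}\varphi_{ij}+d(J)-c(I).
\end{equation}

\emph{Necessity of compatibility.} At a solution the left side is zero. If $b(I,J^c)=0$, it follows that $d(J)-c(I)=\sum_{I^c\times J}\varphi_{ij}$. This is non-negative, and it is positive exactly when $b(I^c,J)>0$.

\emph{Sufficiency of compatibility.} We apply Lemma~\ref{lm:exist} to the $\widetilde E_u$. Compatibility with $I^c=J^c=\varnothing$ gives $\sum_ic_i=\sum_jd_j$, and hence (a). Condition (b) follows from (F.1). In the situation of (c), the right side of \eqref{eq:dadcut} is at least
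\[
K\,b(I,J^c)-\frac{b(I^c,J)}{K}+d(J)-c(I).
\]
If $b(I,J^c)>0$, this tends to infinity with $K$. If $b(I,J^c)=0<b(I^c,J)$, it tends to $d(J)-c(I)$, which is positive by compatibility. If both vanish, it is zero by compatibility. There are finitely many pairs $(I,J)$, so (c) holds for one sufficiently large $K$.

\emph{Uniqueness.} When a positive solution exists, $\mathbf A$ has no zero row or column, so Section~\ref{sec:notation} applies to it. All solutions have the same net outflows, and positive multiples of a solution $\x$ are solutions. If $\mathbf A$ is connected, Lemma~\ref{lm:unique} therefore gives uniqueness up to scale. Otherwise, doubling $\x$ on a nonempty proper set that no edge leaves changes no flow, and gives a solution not proportional to $\x$.
\end{proof}

\end{document}
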